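# Short proofs of the Liu–Pego theorems on rigidly breaking flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Pego showed, by separate arguments in three special cases, that a potential which breaks a convex body into rigidly moving, non-colliding pieces is convex. We give one argument, about a page long, that needs no case distinction. It works for every potential in $W^{1,1}_{\rm loc}$, so it also proves their conjecture for locally Lipschitz potentials. We also prove their countable Alexandrov theorem from scratch, without McCann's theorem on monotone maps.

## 1. Results

Throughout, $\Omega\subset\mathbb R^d$ is a nonempty open convex set and $|E|$ is Lebesgue measure. Given $\varphi:\Omega\to\mathbb R$, let $A$ be the open set of points near which $\varphi$ is affine. We call $\varphi$ *locally affine a.e.* if $|\Omega\setminus A|=0$. The map
$$X_t(x)=x+t\nabla\varphi(x)$$
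then acts as a translation on each of the countably many components of $A$.

### Previous results

Liu and Pego [LP] have two principal theorems. We follow the numbering and wording of the arXiv version.

**The convexity theorem** [LP, Theorem 1.4]. Let $\Omega$ be bounded, and let $\varphi$ be continuous and locally affine a.e. The theorem states that $\varphi$ is convex if and only if $X_t$ is injective on $A$ for all small $t>0$, provided that one of the following holds:

- (i) $d=1$;
- (ii) $A$ has finitely many components;
- (iii) $\varphi\in C^1$.

Their proof of (i) uses the order of the line. For (ii) they analyse the faces and codimension-two edges of the pieces and choose a generic segment. For (iii) they use the Hopf–Lax formula and a lemma of McCann [M2, Lemma 3.2]. They conjecture [LP, Remark 1.6] that (i)–(iii) can be replaced by a mild assumption such as local Lipschitz continuity.

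Bianchini and Talamini [BT] showed that injectivity makes $\varphi$ subharmonic. Using Alberti's rank-one theorem, they proved the conjecture when $\nabla\varphi\in BV_{\rm loc}$. Their result does not contain (iii), and they leave the general case open.

**The countable Alexandrov theorem** [LP, Theorem 1.1] is Theorem B below. The finite case goes back to Alexandrov [A] and has variational proofs [AHA, GLSY]. Liu and Pego deduce the countable case from McCann's existence and uniqueness theorem for monotone maps [M1]. That theorem rests on weak limits of couplings, cyclical monotonicity, Rockafellar's theorem and a lemma of Alexandrov.

### What is proved here

**Theorem A.** *Let $\varphi:\Omega\to\mathbb R$ be continuous and locally affine a.e. The following are equivalent.*

- *(a) $\varphi$ is convex.*
- *(b) $\varphi$ is locally Lipschitz, and $X_t$ is injective on $A$ for every $t>0$.*
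- *(c) $\varphi\in W^{1,1}_{\rm loc}(\Omega)$, and $X_t$ is injective on $A$ along some sequence $t\downarrow0$.*

Theorem A contains cases (ii) and (iii), and it proves the conjecture.

Case (i) needs a correction, because **it is false as literally stated**. The Cantor function on $(0,1)$ is continuous and locally constant a.e., so $X_t$ is the identity on $A$. Yet it is not convex. The argument in [LP] shows correctly that $\varphi'$ is nondecreasing on $A$, but the step from there to convexity needs local absolute continuity. Theorem A gives (i) under exactly that hypothesis, which every convex function satisfies.

**Theorem B.** *Let $\Omega$ be bounded. Let $v_1,v_2,\dots$ be finitely or countably many distinct vectors in $\mathbb R^d$, and let $m_i>0$ satisfy $\sum_i m_i=|\Omega|$. There is a convex $\varphi:\Omega\to\mathbb R$, unique up to an additive constant, such that for each $i$ we have $\nabla\varphi=v_i$ on an open convex set $A_i\subset\Omega$ with $|A_i|=m_i$. In particular, $\varphi$ is locally affine a.e.*

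To my knowledge, Theorem A is new in this generality. For Theorem B the contribution is the elementary proof.

Neither proof uses a result of [LP] or [BT], or any theorem of optimal transport. We use basic measure theory, mollification, elementary properties of convex sets and functions, and the area inequality
$$|G(\Gamma)|\le\int_\Gamma|\det DG|\,dx \tag{1}$$
for a map $G$ into $\mathbb R^d$ that is smooth near a compact set $\Gamma\subset\mathbb R^d$ [EG, §3.3].

Section 4 is not needed for Theorems A and B. It recovers the other two convexity criteria of [LP] and answers a more general question from [BT].

## 2. Proof of Theorem A

Injectivity makes $\varphi$ subharmonic, and a subharmonic function cannot confine its non-convexity to a null set. The first of these two facts is due to Bianchini and Talamini [BT, §3]. We include a short version of their proof.

**Lemma 1.** *If (c) holds, then $\Delta\varphi\ge0$ in the sense of distributions.*

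*Proof.* If $X_t$ is injective on $A$, it translates the components of $A$ onto disjoint sets. Hence
$$\int_\Omega f(x+t\nabla\varphi(x))\,dx\le\int_{\mathbb R^d}f\,dx\qquad\text{for all }0\le f\in C_c(\mathbb R^d). \tag{2}$$
Take $0\le f\in C_c^\infty(\Omega)$ with support $S$. Restricting the left integral to $S$ gives
$$\int_S\frac{f(x+t\nabla\varphi(x))-f(x)}{t}\,dx\le0 .$$
The integrand is bounded in absolute value by $\|\nabla f\|_\infty|\nabla\varphi|\in L^1(S)$. Letting $t\downarrow0$ along the given sequence yields $\int\nabla f\cdot\nabla\varphi\le0$. Since $\varphi\in W^{1,1}_{\rm loc}$, this says $\int\varphi\,\Delta f\ge0$. ∎

The next lemma replaces the case analysis of [LP] and the rank-one theorem in [BT]. Its method is the Alexandrov–Bakelman–Pucci argument [GT, §9.1], applied to mollifications as in the usual proof of Jensen's lemma [CIL, Lemma A.3].

**Lemma 2.** *Let $\varphi:\Omega\to\mathbb R$ be continuous and locally affine a.e. If $\Delta\varphi\ge-c$ in the sense of distributions for some constant $c\ge0$, then $\varphi$ is convex.*

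*Proof.* Suppose not. Being continuous, $\varphi$ is then not midpoint convex. We may translate, rotate and dilate the domain, subtract an affine function from $\varphi$, and multiply $\varphi$ by a positive number. These operations preserve the hypotheses, with a new $c$. So we may assume
$$\pm e_1\in\Omega,\qquad \varphi(\pm e_1)\le0,\qquad \varphi(0)=5 .$$

*Step 1: create an interior maximum.* Write $x=(x_1,x')$, where $x'$ is absent if $d=1$. Choose $r\in(0,1]$ so small that the cylinder
$$K=\{|x_1|\le1,\ |x'|\le r\}$$
lies in $\Omega$ and $\varphi<1$ on its two ends. Choose $M$ with $Mr^2>\max_K\varphi$, and put
$$q(x)=x_1^2-M|x'|^2 .$$
Then $\varphi+q<2$ on $\partial K$, while $(\varphi+q)(0)=5$.

Let $\varphi_\varepsilon=\varphi*\rho_\varepsilon$, where $\rho_\varepsilon\ge0$ is a standard radial mollifier supported in $\{|x|\le\varepsilon\}$. Put $u_\varepsilon=\varphi_\varepsilon+q$. For all small $\varepsilon$, the function $u_\varepsilon$ is smooth near $K$, and by uniform convergence
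$$u_\varepsilon<2\ \text{ on }\partial K,\qquad u_\varepsilon(0)>4. \tag{3}$$
Consider the compact set
$$\Gamma_\varepsilon=\{x\in K: D^2u_\varepsilon(x)\text{ is negative semidefinite}\}.$$

*Step 2: $|\Gamma_\varepsilon|$ is bounded below.* Let $p$ lie in the unit ball $B_1$. Since $|p\cdot x|<2$ on $K$, (3) shows that $u_\varepsilon(x)-p\cdot x$ attains its maximum over $K$ at an interior point. That point lies in $\Gamma_\varepsilon$, and $\nabla u_\varepsilon=p$ there. Thus $B_1\subset\nabla u_\varepsilon(\Gamma_\varepsilon)$.

Mollification preserves the bound $\Delta\varphi\ge-c$, so $\Delta u_\varepsilon\ge-C$ on $K$, where $C=c+2dM$. On $\Gamma_\varepsilon$ the eigenvalues of $D^2u_\varepsilon$ are nonpositive and their sum is at least $-C$. Hence each lies in $[-C,0]$. By (1),
$$|B_1|\le\int_{\Gamma_\varepsilon}|\det D^2u_\varepsilon|\,dx\le C^d\,|\Gamma_\varepsilon| .$$

*Step 3: $|\Gamma_\varepsilon|\to0$.* Fix $x\in K\cap A$. For all small $\varepsilon$, the function $\varphi_\varepsilon$ is affine near $x$. Then $\partial_1^2u_\varepsilon(x)=2$, so $x\notin\Gamma_\varepsilon$. Thus the indicator function of $\Gamma_\varepsilon$ tends to $0$ a.e. in $K$. Dominated convergence gives $|\Gamma_\varepsilon|\to0$, contradicting Step 2. ∎

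*Proof of Theorem A.* A convex function is locally Lipschitz and has a monotone gradient, so
$$(X_t(x)-X_t(y))\cdot(x-y)\ge|x-y|^2\qquad(x,y\in A,\ t>0).$$
Hence (a) implies (b). Clearly (b) implies (c). Lemmas 1 and 2 show that (c) implies (a). ∎

**The cases of Liu and Pego.** It remains only to check that $\varphi\in W^{1,1}_{\rm loc}$. In case (i), as corrected, this is the hypothesis. In case (iii) it is clear.

In case (ii), let $\ell_1,\dots,\ell_N$ be the affine functions that represent $\varphi$ on the components of $A$. The continuous function $\prod_i(\varphi-\ell_i)$ vanishes on the dense set $A$. So at every point of $\Omega$, $\varphi$ equals some $\ell_i$. On a segment in $\Omega$, any two of the $\ell_i$ either coincide or agree at no more than one point. Between these finitely many crossing points, continuity forces $\varphi$ to follow a single $\ell_i$. Hence $\varphi$ is Lipschitz with constant $\max_i|\nabla\ell_i|$.

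## 3. Proof of Theorem B

Let $R=\sup_{x\in\Omega}|x|$. Given real heights $h=(h_i)$, define the cells
$$C_i(h)=\{x\in\Omega:\ v_i\cdot x+h_i\ge v_j\cdot x+h_j\ \text{ for all }j\}.$$
They are convex. Since the $v_i$ are distinct, the intersection of two cells lies in a hyperplane. Hence
$$\sum_i|C_i(h)|\le|\Omega|=\sum_i m_i. \tag{4}$$
We first find $h$ with $|C_i(h)|=m_i$ for all $i$.

**Finitely many vectors.** This is the classical variational argument [AHA, GLSY]. The function
$$F(h)=\int_\Omega\max_i(v_i\cdot x+h_i)\,dx-\sum_i m_ih_i$$
is continuous, and it is unchanged when one constant is added to all the $h_i$. If $\max_ih_i=0$, then
$$F(h)\ge\sum_i m_i|h_i|-R\,|\Omega|\max_i|v_i| .$$
So $F$ has a minimizer. For a.e. $x$, exactly one index attains the maximum in the integrand. Dominated convergence therefore gives $\partial F/\partial h_i=|C_i(h)|-m_i$, and this vanishes at the minimizer.

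**Infinitely many vectors.** Apply the finite case to $v_1,\dots,v_n$ with the masses $m_i|\Omega|/(m_1+\dots+m_n)$. We obtain heights $h_i^n$, normalized by $h_1^n=0$, whose cells satisfy $|C_i^n|\ge m_i$ for $i\le n$.

The function $(v_i-v_1)\cdot x+h_i^n$ is nonnegative on $C_i^n$ and nonpositive on $C_1^n$. Both cells are nonempty, so
$$|h_i^n|\le R\,|v_i-v_1| .$$
Pass to a diagonal subsequence along which $h_i^n\to h_i\in\mathbb R$ for every $i$.

A point that lies in $C_i^n$ for infinitely many of these $n$ lies in $C_i(h)$, because each defining inequality passes to the limit. Since $|\Omega|<\infty$, it follows that
$$|C_i(h)|\ge\Big|\limsup_n C_i^n\Big|\ge\limsup_n|C_i^n|\ge m_i .$$
By (4), equality holds for every $i$.

**The potential.** In either case put $\varphi(x)=\sup_i(v_i\cdot x+h_i)$. This function is convex and equals $v_i\cdot x+h_i$ on $C_i(h)$. It is therefore finite a.e. in $\Omega$. Every point of $\Omega$ lies in a simplex whose vertices are points of finiteness, so $\varphi$ is finite on all of $\Omega$.

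Let $A_i$ be the interior of $C_i(h)$. It is open and convex, and $\nabla\varphi=v_i$ on it. The boundary of a convex set is null, so $|A_i|=m_i$.

**Uniqueness.** We use the comparison familiar from Kantorovich duality, with an arctangent to avoid any integrability assumption.

Let $\varphi$ and $\tilde\varphi$ be two solutions, with sets $A_i$ and $\tilde A_i$. Each family is disjoint and covers $\Omega$ up to a null set. There are affine functions $\ell_i$ with gradient $v_i$, and constants $\delta_i$, such that $\varphi=\ell_i$ on $A_i$ and $\tilde\varphi=\ell_i+\delta_i$ on $\tilde A_i$. By convexity, $\varphi\ge\ell_i$ and $\tilde\varphi\ge\ell_i+\delta_i$ throughout $\Omega$. So $g=\tilde\varphi-\varphi$ satisfies
$$g\ge\delta_i\ \text{ on }A_i,\qquad g\le\delta_i\ \text{ on }\tilde A_i .$$
Summing over the first family and then over the second gives
$$\int_\Omega\arctan g\,dx\ \ge\ \sum_i m_i\arctan\delta_i\ \ge\ \int_\Omega\arctan g\,dx .$$
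Both inequalities are therefore equalities, and the continuous function $g$ equals $\delta_i$ on each open set $A_i$. Thus $g$ is locally Lipschitz with $\nabla g=0$ a.e. in the connected set $\Omega$. Hence $g$ is constant. ∎

## 4. Further consequences

### The other two criteria of Liu and Pego

Let $\varphi$ be locally affine a.e. Fix $t>0$ and put $\psi(x)=\frac12|x|^2+t\varphi(x)$.

**Corollary 3** ([LP, Theorem 1.3]). *If $\psi$ is convex on $\Omega$, then so is $\varphi$.*

*Proof.* The function $\varphi$ is continuous and $\Delta\varphi\ge-d/t$. Apply Lemma 2. ∎

**Corollary 4** ([LP, Theorem 1.5]). *Let $\Omega$ be bounded and let $\varphi$ be continuous on $\bar\Omega$. Set $\psi=+\infty$ outside $\bar\Omega$, and write $\psi^*$ for its Legendre transform. Let $\kappa$ be the image of Lebesgue measure on $\Omega$ under $\nabla\psi^{**}$. Then $\varphi$ is convex if and only if $\kappa$ is absolutely continuous.*

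*Proof.* If $\varphi$ is convex, then $\psi^{**}=\psi$, and (2) shows that $\kappa$ is absolutely continuous.

For the converse we shorten the argument of [LP, §6]. The finite convex function $\psi^*$ is differentiable outside a null set, which $\kappa$ does not charge. So for a.e. $x\in\Omega$, it is differentiable at $p=\nabla\psi^{**}(x)$. Let $z$ maximize $p\cdot z-\psi(z)$ over $\bar\Omega$. Both $x$ and $z$ are subgradients of $\psi^*$ at $p$, so $z=x$. Therefore
$$\psi(x)=p\cdot x-\psi^*(p)\le\psi^{**}(x)\le\psi(x).$$
By continuity, $\psi=\psi^{**}$ on $\Omega$. Corollary 3 now applies. ∎

### Potentials that are not locally affine

Bianchini and Talamini [BT, §2] also expect every $W^{1,1}$ potential to be locally convex if its maps $X_t$ are measure preserving for a.e. $t>0$. Their measure-preserving condition implies (2). The next theorem, applied on balls, confirms this expectation.

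**Theorem C.** *Let $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ satisfy (2) for a.e. $t>0$. Then $\varphi$ agrees a.e. with a convex function.*

For this theorem only, we quote two further results.

1. If $\varphi\in L^1_{\rm loc}$ and $\Delta\varphi\ge0$, then as $\varepsilon\downarrow0$ the radial mollifications $\varphi_\varepsilon$ decrease to an upper semicontinuous representative of $\varphi$ with values in $[-\infty,\infty)$ [H, §4.1].

2. Let $w$ be a compactly supported integrable vector field whose divergence and curl are finite measures. Then for a.e. $x$ there is a matrix $H(x)$ such that
$$\int_{|y|<r}|w(x+y)-w(x)-H(x)y|\,dy=o(r^{d+1})\qquad(r\downarrow0). \tag{5}$$
This is proved in [ABC]. For $d=1$ it follows from Lebesgue's differentiation theorem for monotone functions.

*Proof.* By Fatou's lemma, (2) holds for every $t>0$. Hence $|X_t^{-1}(U)|\le|U|$ for every open set $U$ and every $t>0$.

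The proof of Lemma 1 used injectivity and local affinity only to obtain (2). So $\Delta\varphi$ is a nonnegative, locally finite measure. After multiplying $\nabla\varphi$ by cutoff functions, we obtain (5) for $w=\nabla\varphi$ at a.e. $x\in\Omega$.

Fix such an $x$ and write $H=H(x)$. Since $|\nabla\rho_\varepsilon|=O(\varepsilon^{-d-1})$, (5) gives $D^2\varphi_\varepsilon(x)\to H$. In particular, $H$ is symmetric.

Suppose $H$ has a negative eigenvalue $-1/t$. By (5) and Chebyshev's inequality, $X_t$ maps at least half of $B_r(x)$, by measure, into an open $o(r)$-neighbourhood of $X_t(x)+(I+tH)B_r(0)$. Since $I+tH$ is singular, this neighbourhood has volume $o(r^d)$. For small $r$ this contradicts $|X_t^{-1}(U)|\le|U|$. Thus
$$\lim_{\varepsilon\downarrow0}D^2\varphi_\varepsilon(x)\ \text{ exists and is positive semidefinite for a.e. }x. \tag{6}$$

Now take the upper semicontinuous representative of $\varphi$, and suppose it is not midpoint convex. Normalize as in Lemma 2, which preserves subharmonicity and (6). The three steps of that proof apply as follows.

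- In Step 1, upper semicontinuity suffices to choose $r$ and $M$. The relatively open sets $\{u_\varepsilon<2\}\cap\partial K$ increase as $\varepsilon\downarrow0$ and cover the compact set $\partial K$. Also $u_\varepsilon(0)\ge5$. So (3) holds for small $\varepsilon$.
- Step 2 is unchanged.
- In Step 3, (6) gives $\lim_\varepsilon\partial_1^2u_\varepsilon\ge2$ a.e., so again $|\Gamma_\varepsilon|\to0$.

This contradiction shows that $\varphi$ is midpoint convex. Each $\varphi_\varepsilon$ is then smooth and midpoint convex, hence convex. Their limit $\varphi$ is convex and finite a.e., hence finite throughout $\Omega$. ∎
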